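\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exmp}[theorem]{Example}

\newcommand{\F}{{\mathbb F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Geometries related to equidistant codes]{Automorphisms of geometries and graphs related to equidistant codes over arbitrary finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{equidistant code, simplex code, point-line geometry, collinearity graph, Chow's theorem}
\subjclass[2020]{51E20, 51E22, 05E18}

\begin{abstract}
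We determine the automorphisms of the point-line geometry of $q$-ary equidistant codes for every $q$, every length and every weight. For $q\ge3$ they are monomial semilinear, apart from two ternary quadrics. The collinearity graph also admits coordinatewise power maps, and these account for all its further automorphisms. An analogue of Chow's theorem is proved for equidistant codes of any dimension.
\end{abstract}

\maketitle

\section{Introduction}
A class of linear codes with fixed parameters defines a subgraph of a Grassmann graph and, in many cases, a point-line geometry; see \cite{KP-Chow,KP-dim2,KP-JG,KPP,PPZ}. This paper concerns the symmetries of these structures for equidistant codes.

Let $\cH$ be the geometry formed by the points of Hamming weight $t$ in the projective space of $\F_q^n$ and by the projective lines consisting of such points. Its singular subspaces correspond to $t$-equidistant codes. Lines exist precisely when $t=qs$ and $n\ge t+s$ for a positive integer $s$. This family includes:
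\begin{itemize}
\item the binary geometries of Pankov, Petelczyc and \.Zynel \cite{PPZ} ($q=2$);
\item the geometries of $q$-ary simplex codes ($n=\frac{q^k-1}{q-1}$, $t=q^{k-1}$);
\item the $4\times4$ grid and the generalized quadrangle $Q(4,3)$ ($q=t=3$, $n=4,5$).
\end{itemize}

The main theorem of \cite{PPZ} describes the automorphisms of $\cH$ for $q=2$, and Section 5 of that paper explains why its method does not apply to larger fields. The binary collinearity graphs are generalized Johnson graphs, whose automorphisms were found by Jones \cite{Jones}. For $q\ge3$, work on simplex codes has dealt with the case $q=4$, $k=2$ \cite{KP-dim2}, with maximal cliques \cite{KP-JG,KPT} and with distances \cite{Siem,Tyc}. We know of no earlier description of the automorphisms for $q\ge3$, except for the classical quadrics.

Our main result (Theorem \ref{th-geom}) gives the automorphisms of $\cH$ for all $q,n,t$. If $q\ge3$, then they are induced by monomial semilinear maps, with the grid and $Q(4,3)$ as the only exceptions. We deduce this from a description of the automorphisms of the collinearity graph (Theorem \ref{th-graph}). For every $q\ge5$ this graph has automorphisms which do not preserve lines. The binary part of Theorem \ref{th-geom} is derived from Jones's theorem. It agrees with \cite{PPZ} for $n\ne2t$ and corrects the statement given there for $n=2t$ (Remark \ref{rem-corr}).

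Chow's theorem \cite{Chow} describes the automorphisms of Grassmann graphs, and Kwiatkowski and Pankov \cite{KP-Chow} proved its counterpart for non-degenerate codes. Theorem \ref{th-chow} is such a counterpart for equidistant codes of any dimension $k\ge2$ over any finite field. In particular, it covers all graphs of simplex codes.

\section{Basic objects and their properties}
Let $\F$ be the field with $q=p^r$ elements, $p$ prime, and let $e_1,\dots,e_n$ be the standard basis of $V=\F^n$. For $I\subset[n]=\{1,\dots,n\}$ put $e_I=\sum_{i\in I}e_i$, and let $\one=e_{[n]}$. The {\it support} of a vector $x$, or of the point $\la x\ra$, is the set of all $i$ with $x_i\ne0$. Its size is the {\it weight}.

Fix $t\ge1$. The points of $\cH$ are the $1$-dimensional subspaces of weight $t$, and its lines are the projective lines all of whose points have weight $t$. In the {\it collinearity graph} $\Gamma$ two distinct points are adjacent if they are on a line of $\cH$. We write $\Gamma(P)$ for the set of neighbours of $P$.

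A finite family of elements of $\F$ is {\it balanced} if all elements of $\F$ occur in it equally often. For simplex codes the next criterion is known; see \cite[Section 3]{KP-JG} and \cite[Lemma 1]{Tyc}.

\begin{lemma}\label{lem-ratio}
Let $\la x\ra,\la z\ra\in\cH$ and let $I$ be the support of $x$. These points are adjacent in $\Gamma$ if and only if the family $(z_i/x_i)_{i\in I}$ is balanced.
\end{lemma}

\begin{proof}
Let $n_a$ be the number of $i\in I$ with $z_i=ax_i$. Since $z$ has weight $t$, it has $n_0$ non-zero coordinates outside $I$. Hence $z-ax$ has weight $t-n_a+n_0$. This equals $t$ for all $a\in\F$ precisely when all $n_a$ coincide.
\end{proof}

Thus $\cH$ has lines if and only if
\begin{equation}\label{eq-par}
t=qs,\qquad u:=n-t\ge s
\end{equation}
for a positive integer $s$. We assume \eqref{eq-par} throughout.

A subspace of $V$ is a $t$-{\it equidistant code} if all its non-zero vectors have weight $t$. Let $\cG_k$ be the set of such codes of dimension $k$, so that $\cG_1$ and $\cG_2$ are the points and the lines of $\cH$. For $k\ge2$ denote by $\Lambda_k$ the graph on $\cG_k$ in which two codes are adjacent if their intersection has dimension $k-1$.

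A semilinear automorphism of $V$ is {\it monomial} if it permutes the axes $\la e_i\ra$. We use two classical results; see \cite[Section 7.9]{HP}.
\begin{itemize}
\item {\it MacWilliams's theorem.} A weight preserving linear isomorphism between subspaces of $V$ extends to a monomial linear automorphism of $V$.
\item {\it Bonisoli's theorem} \cite{Bonis}. In a generator matrix of a code from $\cG_k$, each $1$-dimensional subspace of $\F^k$ is represented by exactly $t/q^{k-1}$ non-zero columns.
\end{itemize}
By the first, if $\cG_k\ne\emptyset$ and $j\le k$, then every element of $\cG_j$ lies in an element of $\cG_k$. By the second, every non-zero linear functional on an equidistant code is proportional to a coordinate.

\section{Automorphisms}
An {\it automorphism} of $\cH$ is a permutation of its points which permutes its lines. Any semilinear automorphism of $V$ preserving the set $\cH$ induces automorphisms of $\cH$, $\Gamma$ and $\Lambda_k$. Monomial maps have this property. Here are further examples.

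\begin{exmp}\label{ex-quad}
Let $q=t=3$ and $n\in\{4,5\}$. A non-zero vector has weight $3$ if and only if $x_1^2+\dots+x_n^2=0$. So $\cH$ is a non-degenerate quadric, and it is preserved by non-monomial maps such as the reflection $x\mapsto x+(x_1+x_2+x_3+x_4)e_{[4]}$.
\end{exmp}

\begin{exmp}\label{ex-odd}
Let $q=2$ and $n=2t-1$. Appending a zero coordinate identifies $V$ with the quotient of $\F^{n+1}$ by the all-one vector, and $\cH$ with the classes of vectors of weight $t$. Hence $S_{n+1}$ acts linearly on $V$ and preserves $\cH$.
\end{exmp}

\begin{exmp}\label{ex-even}
Let $q=2$ and $n=2t$. For $c\in V$ of even weight put
$$l_c(x)=x+(c_1x_1+\dots+c_nx_n)\one .$$
This linear map satisfies $l_c^2=\mathrm{id}$ and preserves $\cH$.
\end{exmp}

The main result is as follows.

\begin{theorem}\label{th-geom}
Every automorphism of $\cH$ is induced by a semilinear automorphism of $V$. More precisely:
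\begin{enumerate}[{\rm(1)}]
\item If $q=t=3$ and $n=4$ or $5$, then the automorphisms are induced by the linear maps preserving the quadric. Their number is $1152$ or $51840$, respectively.
\item If $q=2$ and $n=2t-1\ge7$, then they form the group $S_{n+1}$ of Example \ref{ex-odd}.
\item If $q=2$ and $n=2t\ge8$, then they are induced by the compositions of a coordinate permutation and a map $l_c$. Their number is $2^{n-2}n!$.
\item In all other cases they are induced by the monomial semilinear maps. Their number is $r(q-1)^{n-1}n!$.
\end{enumerate}
\end{theorem}

\begin{rem}\label{rem-corr}
For $n=2t$ the main theorem of \cite{PPZ} allows one non-monomial factor which, up to a transposition, is $l_c$ with $c$ of weight two. This gives at most $\bigl(1+\binom n2\bigr)n!$ automorphisms, fewer than $2^{n-2}n!$ when $n\ge8$. For instance, $l_c$ with $c=e_{[4]}$ is missed. The statement becomes true if products of such factors are allowed.
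\end{rem}

\begin{exmp}\label{ex-power}
Let $\alpha$ be an automorphism of the cyclic group $\F^*$ and put $\alpha(0)=0$. The {\it power map}
$$\hat\alpha\colon\la(x_1,\dots,x_n)\ra\mapsto\la(\alpha(x_1),\dots,\alpha(x_n))\ra$$
is a well-defined permutation of $\cH$. It applies $\alpha$ to all ratios in Lemma \ref{lem-ratio}, so it is an automorphism of $\Gamma$.
\end{exmp}

\begin{theorem}\label{th-graph}
Let $q\ge3$. If $q=t=3$ and $n\in\{4,5\}$, then $\Gamma$ and $\cH$ have the same automorphisms. Otherwise, every automorphism of $\Gamma$ can be written uniquely as $g\hat\alpha$, where $g$ is induced by a monomial linear map and $\hat\alpha$ is a power map. In this case
$$\operatorname{Aut}\Gamma\cong\bigl((\F^*)^n/\F^*\bigr)\rtimes\bigl(S_n\times\operatorname{Aut}(\F^*)\bigr).$$
\end{theorem}

The following consequence answers, for every $q$, a question asked in \cite[Section 3]{PPZ} for $q=2$. The binary answer is essentially contained in \cite{Jones}.

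\begin{cor}\label{cor}
All automorphisms of $\Gamma$ preserve the lines of $\cH$ if and only if $q\in\{3,4\}$, or $q=2$ and $n\ne2t$.
\end{cor}

\begin{theorem}\label{th-chow}
Let $k\ge2$, $\cG_k\ne\emptyset$ and $(q,t,n)\ne(2,2,6)$. Then every automorphism of $\Lambda_k$ is induced by an automorphism of $\cH$, and hence by one of the semilinear maps listed in Theorem \ref{th-geom}.
\end{theorem}

The exception is necessary. For $(q,t,n)=(2,2,6)$ the graph $\Lambda_2$ is the Johnson graph $J(6,3)$, and complementation is not induced by an automorphism of $\cH$.

\section{Proof of Theorem \ref{th-graph}}
In this section $q\ge3$, and $u\ge3$ if $t=3$. The two omitted cases are treated in Subsection \ref{sub-quad}. Let $f$ be an automorphism of $\Gamma$.

\subsection{First step}
As in \cite{PPZ}, we start by recognizing the smallest changes of a point through a count. Here we count common neighbours. The monomial group is transitive on $\cH$, so $\Gamma$ is regular and
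$$\mu(P,Q)=\frac{|\Gamma(P)\cap\Gamma(Q)|}{|\Gamma(P)|}$$
is a symmetric function preserved by $f$.

Let $P=\la x\ra\in\cH$. We call a point $Q$
\begin{itemize}
\item a {\it rescaling} of $P$ if it is obtained by multiplying one non-zero coordinate of $x$ by some $a\ne0,1$;
\item a {\it twist} of $P$ if it is obtained by multiplying two non-zero coordinates of $x$ by $a$ and $a^{-1}$, respectively, where $a\ne0,1$;
\item a {\it shift} of $P$ if the supports of $P$ and $Q$ share exactly $t-1$ indices and their representatives are proportional on these indices.
\end{itemize}
These relations are symmetric and invariant under monomial maps. Since $t\ge3$, each of them implies $Q\ne P$.

To compute $\mu(P,Q)$ we may assume that $P=\la e_I\ra$. Choose $z$ uniformly at random among the vectors spanning neighbours of $P$. By Lemma \ref{lem-ratio}, the restriction of $z$ to $I$ is a uniformly random balanced family. The restriction to $[n]\setminus I$ is independent of it and is a uniformly random vector of weight $s$. The number $\mu(P,Q)$ is the probability that $\la z\ra\in\Gamma(Q)$.

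\begin{lemma}\label{lem-equal}
If $Q$ is a rescaling, a twist or a shift of $P$, then $\mu(P,Q)=1/q$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem-ratio}. A rescaling at $i$ replaces the ratio $z_i$ by $z_i/a$. The family remains balanced precisely when $z_i=0$, which has probability $1/q$.

A twist at $i,j$ replaces $z_i,z_j$ by $z_i/a,az_j$. The multiset of ratios is unchanged precisely when $z_i=az_j$. This has probability
$$\frac{s(s-1)+(q-1)s^2}{t(t-1)}=\frac1q .$$

Every shift has the form
$$Q(i,j,a)=\la e_I-e_i+ae_j\ra,\qquad i\in I,\ j\notin I,\ a\in\F^*,$$
and it replaces the ratio $z_i$ by $z_j/a$. Therefore
\begin{equation}\label{eq-shift}
\la z\ra\in\Gamma(Q(i,j,a))\iff z_j=az_i .
\end{equation}
The probability is again $1/q$, since $z_i$ is uniform on $\F$ and independent of $z_j$.
\end{proof}

\begin{lemma}\label{lem-less}
If $P,Q$ have different supports and $Q$ is not a shift of $P$, then $\mu(P,Q)<1/q$.
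\end{lemma}

\begin{proof}
Let $Q=\la y\ra$ have support $J$ and put $d=|I\setminus J|=|J\setminus I|\ge1$. Let $\xi$ and $\eta$ be the numbers of non-zero coordinates of $z$ in $I\setminus J$ and in $J\setminus I$, respectively. They are independent. If $\la z\ra\in\Gamma(Q)$, then $z$ has $t-s$ non-zero coordinates in each of $I,J$, so $\xi=\eta$.

Suppose that $\eta\ge1$. Fix the support of $z$ and all its coordinates except one non-zero coordinate in $J\setminus I$. At most one of the $q-1$ values of this coordinate makes $(z_l/y_l)_{l\in J}$ balanced. Hence
\begin{equation}\label{eq-bound}
\mu(P,Q)\le\Pr(\eta=0)\Pr(\xi=0)+\sum_{h\ge1}\Pr(\eta=h)\,\frac{\Pr(\xi=h)}{q-1}.
\end{equation}
We first assume that $t>3$, which is equivalent to $(q-1)s\ge s+2$.

{\it The case $d\ge t-1$.} Here $\xi\ge d-s\ge s+1>\eta$, so $\mu(P,Q)=0$.

{\it The case $2\le d\le t-2$.} We have $\Pr(\xi=0)\le\frac{s(s-1)}{t(t-1)}<\frac1q$. By \eqref{eq-bound}, it suffices to show that $\Pr(\xi=h)<1-1/q$ for all $h$.

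Take two disjoint pairs of indices, each having one element in $I\setminus J$ and one in $I\cap J$. Call a pair {\it split} if $z$ vanishes at exactly one of its elements, and let $\sigma$ be the probability that at least one pair is split. Interchanging the values of $z$ in the first split pair is an involution of this event which always changes $\xi$. Thus $\Pr(\xi=h)\le1-\sigma/2$.

Put $\beta=\frac{t-s}{t-1}$, so that $\frac23<\beta\le1$. A given pair is split with probability $2\beta/q$. Conditionally on this, the other pair is split with probability
$$2\cdot\frac{s-1}{t-3}\cdot\frac{t-s-1}{t-2}\le\frac{2\beta}3 .$$
The function $2\beta(1-\beta/3)$ increases on $[\frac23,1]$ and equals $\frac{28}{27}$ at $\frac23$. Consequently,
$$\sigma\ge\frac2q\cdot2\beta\Bigl(1-\frac\beta3\Bigr)>\frac2q,$$
as required.

{\it The case $d=1$.} Let $I\setminus J=\{i\}$. The right-hand side of \eqref{eq-bound} equals $1/q$, and $\Pr(\eta=1)>0$. So the inequality is strict as soon as some balanced family $(z_l)_{l\in I}$ with $z_i\ne0$ has no extension adjacent to $Q$.

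Since $Q$ is not a shift, there is an $(s+1)$-element set $L\subset I\cap J$ on which $y$ is not constant. Put $z_l=y_l$ for $l\in L$. No value is used more than $s$ times and $s+2\le(q-1)s$, so this can be completed to a balanced family on $I$ with $z_i\ne0$. The ratio $z_l/y_l$ equals $1$ at least $s+1$ times, and no extension is adjacent to $Q$.

Finally, let $t=3$. Then $q=3$, $s=1$ and $u\ge3$. If $d=3$, then $\xi=2>\eta$. If $d=2$, then $\xi\ge1$, so adjacency requires $\eta=1$. The same is required if $d=1$. Indeed, $y$ then takes opposite values on $I\cap J$; if $\xi=0$, then so does $z$, and two of the ratios $z_l/y_l$ coincide. Hence for $d\le2$ only the term $h=1$ in \eqref{eq-bound} is needed, and
$$\mu(P,Q)\le\frac du\cdot\frac23\cdot\frac12<\frac13 .\qedhere$$
\end{proof}

Let $\Delta$ be the graph on $\cH$ in which $P,Q$ are adjacent if $\mu(P,Q)=1/q$. Then $f$ is an automorphism of $\Delta$. Rescalings, twists and shifts are $\Delta$-neighbours, and
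\begin{equation}\label{eq-delta}
\text{$\Delta$-neighbours with different supports are shifts of each other.}
\end{equation}
There may be other edges of $\Delta$ between points with the same support; we do not need to know them.

\subsection{Second step}
We show that $f$ preserves shifts. For a vector $v$ of weight $t-1$ with support $K$, let $\cX(v)$ be the set of all points $\la v+ce_l\ra$ with $c\in\F^*$ and $l\notin K$. It is a clique of $\Delta$ of size $N=(u+1)(q-1)$.

\begin{lemma}\label{lem-link}
Let $Q$ be a shift of $P$. If $R\ne P$ has the same support as $P$ and is $\Delta$-adjacent to $Q$, then $R$ is a rescaling of $P$.
\end{lemma}

\begin{proof}
By \eqref{eq-delta}, $R$ is a shift of $Q$. So $P$ and $R$ are proportional on the $t-1$ indices which their support shares with that of $Q$.
\end{proof}

\begin{lemma}\label{lem-noresc}
If $Q$ is a shift of $P$, then $f(Q)$ is not a rescaling of $f(P)$.
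\end{lemma}

\begin{proof}
Suppose first that $t\ge4$. We compare the numbers of common $\Delta$-neighbours.

Write $P=\la v+ae_i\ra$ and $Q=\la v+be_j\ra$, where $v$ has weight $t-1$ and support $K$. Let $R$ be a common $\Delta$-neighbour. If the support of $R$ contains $K$, then $R$ is a shift of at least one of $P,Q$, and $R\in\cX(v)$. Otherwise, \eqref{eq-delta} shows that this support is $(K\setminus\{l\})\cup\{i,j\}$ for some $l\in K$, and that $R$ is spanned by $v-v_le_l+ae_i+be_j$. So there are at most $N-2+(t-1)$ common $\Delta$-neighbours.

Up to a monomial map, a point and its rescaling are $\la e_K+e_i\ra$ and $\la e_K+ae_i\ra$. They have $N-2$ common $\Delta$-neighbours in $\cX(e_K)$. For $l\in K$, each of the vectors
$$e_K+e_i+(a-1)e_l,\qquad e_K+ae_i+(a^{-1}-1)e_l$$
spans a rescaling of one of the two points and a twist of the other. Since $|K|\ge3$, any two of these $2(t-1)$ vectors are both equal to $1$ at some index of $K$. Hence they span distinct points, and none of these points is in $\cX(e_K)$. This gives at least $N-2+2(t-1)$ common $\Delta$-neighbours, which proves the claim.

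Now let $t=3$. Up to monomial maps, there is one pair of each of the two kinds. The common $\Gamma$-neighbours of $\la e_1+e_2+e_3\ra$ and its rescaling $\la-e_1+e_2+e_3\ra$ lie in $\cX(e_2-e_3)$, so they form a clique of $\Delta$. The common $\Gamma$-neighbours of $\la e_1+e_2+e_3\ra$ and its shift $\la e_2+e_3+e_4\ra$ include $\la e_2-e_3+e_5\ra$ and $\la e_1-e_3+e_4\ra$. These are not $\Delta$-adjacent by \eqref{eq-delta}.
\end{proof}

\begin{lemma}\label{lem-pres}
The map $f$ preserves shifts, rescalings and equality of supports in both directions.
\end{lemma}

\begin{proof}
Say that a set $\cX$ of points {\it separates} $\Gamma(P)$ if distinct elements of $\Gamma(P)$ have distinct sets of $\Gamma$-neighbours in $\cX$.

The shifts of $P=\la e_I\ra$ separate $\Gamma(P)$. Indeed, for $i\in I$ and $j\notin I$, the equation $z_j=az_i$ in \eqref{eq-shift} has exactly one solution $a\in\F^*$ if and only if $z_i,z_j\ne0$; here we use $q\ge3$. Since $z$ is non-zero both on $I$ and outside $I$, we recover its support and the ratios $z_j/z_i$, and hence $\la z\ra$.

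On the other hand, no set of points having the same support as a point $P'$ separates $\Gamma(P')$. To see this, take $\la z\ra\in\Gamma(P')$ and rescale a non-zero coordinate of $z$ outside this support. By Lemma \ref{lem-ratio}, the new point has the same neighbours as $\la z\ra$ among the points with this support.

Taking $P'=f(P)$, we find a shift $Q$ of $P$ such that $f(Q)$ and $f(P)$ have different supports. By \eqref{eq-delta}, $f(Q)$ is a shift of $f(P)$.

Let $Q'$ be a shift of $P$ which is $\Delta$-adjacent to $Q$. If $f(Q')$ were not a shift of $f(P)$, then it would be a rescaling of $f(P)$ by \eqref{eq-delta} and Lemma \ref{lem-link}. This contradicts Lemma \ref{lem-noresc}. Two shifts $Q(i,j,a)$ are $\Delta$-adjacent if they have the same $i$ or the same $(j,a)$, so the shifts of $P$ induce a connected subgraph of $\Delta$. Therefore $f$ sends all of them to shifts of $f(P)$. The same holds for $f^{-1}$.

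By \eqref{eq-delta} and Lemma \ref{lem-link}, the rescalings of $P$ are exactly the $\Delta$-neighbours of $P$ which are not shifts of $P$ but have a common shift with $P$. So rescalings are preserved. Finally, two points have the same support if and only if they are joined by a chain of rescalings.
\end{proof}

\subsection{Third step}
By Lemma \ref{lem-pres}, $f$ induces a permutation $\bar f$ of the $t$-element subsets of $[n]$. Two such subsets are adjacent in the Johnson graph $J(n,t)$ precisely when they are the supports of a point and one of its shifts. So $\bar f$ is an automorphism of $J(n,t)$.

Consider a triangle of $J(n,t)$, and a point and its shift supported on two of its vertices. We count their common shifts supported on the third vertex. As in the proof of Lemma \ref{lem-noresc}, there are $q-1\ge2$ of them if the three subsets share $t-1$ indices, and only one otherwise. Thus $\bar f$ preserves the two kinds of triangles, whereas complementation interchanges them when $n=2t$. By Fact \ref{fact-J} (see Appendix), $\bar f$ is induced by a permutation of $[n]$. Composing $f$ with a coordinate permutation, we assume that $f$ preserves every support.

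For $i\ne j$ and $a\in\F^*$, let $\cH_{ij}(a)$ be the set of points $\la e_i+ae_j+w\ra$, where $w$ has weight $t-2$ and $w_i=w_j=0$. Moving a non-zero entry of $w$ to a vacant position and giving it any non-zero value produces a shift. Since $1\le t-2<n-2$, these moves connect all of $\cH_{ij}(a)$. The images of two points related by a move are shifts of each other, and their supports contain $i,j$. Hence the ratio of the $j$-th and $i$-th coordinates is the same for both images. So there are maps $\alpha_{ij}\colon\F^*\to\F^*$ with
$$f(\cH_{ij}(a))\subset\cH_{ij}(\alpha_{ij}(a)).$$
Clearly $\alpha_{ij}(1)\alpha_{ji}(1)=1$. For distinct $i,j,l$ there is a point of $\cH$ whose coordinates in these positions are $1,a,ab$. Therefore
\begin{equation}\label{eq-pex}
\alpha_{il}(ab)=\alpha_{ij}(a)\alpha_{jl}(b).
\end{equation}

Composing $f$ with a diagonal map, we assume that $\alpha_{1j}(1)=1$ for all $j>1$. Then $\alpha_{ij}(1)=1$ for all $i\ne j$. Substituting $b=1$ and $a=1$ in \eqref{eq-pex}, we get $\alpha_{ij}=\alpha_{il}=\alpha_{jl}$ for all distinct $i,j,l$. So all $\alpha_{ij}$ are equal to one map $\alpha$, which is a homomorphism by \eqref{eq-pex}. It is injective because $f$ is. Thus $f=\hat\alpha$.

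The decomposition $g\hat\alpha$ is unique. The action on supports determines the permutation, and then the maps $\alpha_{ij}$ determine $\alpha$ and, up to a scalar, the diagonal factor. Power maps commute with coordinate permutations and normalize the diagonal group, which gives the stated group structure.

\section{Proof of Theorem \ref{th-geom} and Corollary \ref{cor}}

\subsection{The general case with $q\ge3$}
Assume that we are not in case (1). By Theorem \ref{th-graph}, it suffices to show that $\alpha$ is additive whenever $\hat\alpha$ preserves lines.

Let $\la z\ra$ be a neighbour of $\la e_I\ra$, scaled so that $z_j=1$ for some $j\notin I$, and let $b\in\F$. Applying $\alpha$ to vectors coordinatewise, we have
$$\alpha(z+be_I)=\lambda\,\alpha(z)+\nu\,e_I$$
for some $\lambda,\nu\in\F$. The $j$-th coordinate gives $\lambda=1$, and a coordinate $i\in I$ with $z_i=0$ gives $\nu=\alpha(b)$. Every $a\in\F$ occurs as a coordinate of $z$ on $I$, so $\alpha(a+b)=\alpha(a)+\alpha(b)$. Hence $\alpha$ is a field automorphism. The number in (4) follows from the uniqueness in Theorem \ref{th-graph}.

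For $q=3,4$ every automorphism of $\F^*$ comes from a field automorphism. For $q\ge5$ inversion does not, since $(1+a)^{-1}=1+a^{-1}$ implies $a^2+a+1=0$, and this cannot hold for all $q-2\ge3$ elements $a\ne0,-1$. Together with the next subsection, this proves Corollary \ref{cor} for $q\ge3$.

\subsection{The case $q=t=3$, $n\in\{4,5\}$}\label{sub-quad}
The quadric $\cH$ has Witt index two. Its lines are therefore the maximal cliques of $\Gamma$, so $\Gamma$ and $\cH$ have the same automorphisms.

For $n=4$, a change of coordinates identifies $\cH$ with the points given by $2\times2$ matrices of rank one. This is the $4\times4$ grid, with $2\cdot24^2=1152$ automorphisms. Since ${\rm PGL}(2,3)\cong S_4$, they are all obtained from the linear maps $X\mapsto AXB$ and transposition.

For $n=5$ we have $Q(4,3)$, which is dual to the symplectic quadrangle $W(3)$ \cite[3.2.1]{PT}. The automorphism group of $W(3)$ is ${\rm PGSp}(4,3)$, of order $51840$. The projective orthogonal group of the quadric has the same order and acts faithfully on $\cH$, so it is the whole group.

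\subsection{The case $q=2$}
We identify points with their supports. If $t=2$, then $\Gamma=J(n,2)$ and Fact \ref{fact-J} applies. For $n=2t$ complementation is an automorphism of $\Gamma$ which does not preserve lines, since it sends three vectors with sum $0$ to three vectors with sum $\one$. This settles the case $t=2$, as well as Corollary \ref{cor} for $n=2t$.

Let $t\ge4$. If $n\ne2t-1,2t$, then every automorphism of $\Gamma$ is a coordinate permutation by Fact \ref{fact-Jones}. If $n=2t-1$, then $\Gamma$ has $(n+1)!$ automorphisms. The action in Example \ref{ex-odd} is faithful, because its kernel is a normal subgroup of $S_{n+1}$ meeting $S_n$ trivially. So it provides all of them.

It remains to consider an automorphism $f$ of $\cH$ for $n=2t$. By Fact \ref{fact-Jones}, after composing with a coordinate permutation we have
$$f(x)=x+\phi(x)\one,\qquad\phi\colon\cH\to\F,\qquad\phi(x+\one)=\phi(x).$$
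Since $f$ preserves lines, $\phi(x+y)=\phi(x)+\phi(y)$ for collinear $x,y$. We show that $\phi$ is linear, using the Pasch configurations of \cite[Subsection 4.1]{PPZ}.

Fix $i\ne j$ and consider the vectors $w$ of weight $t-1$ with $w_i=w_j=0$. If $w,w'$ are such vectors and $w+w'$ has weight $t$, then
$$\phi(w+e_i)+\phi(w'+e_i)=\phi(w+w')=\phi(w+e_j)+\phi(w'+e_j).$$
So $\phi(w+e_i)+\phi(w+e_j)$ takes the same value at $w$ and $w'$. Suppose that the supports of two of our vectors share $t-2$ indices. Take $s-1$ of these indices and $s$ of the $2s-2$ indices of $[n]\setminus\{i,j\}$ lying outside both supports. The resulting vector is at Hamming distance $t$ from each of the two. Since Johnson graphs are connected, $c_{ij}=\phi(w+e_i)+\phi(w+e_j)$ does not depend on $w$.

Choosing $w$ which vanishes at $i,j,l$, we get $c_{ij}+c_{jl}=c_{il}$. Hence $c_{ij}=c_i+c_j$ for some $c\in V$. Then $\phi(x)+\sum c_ix_i$ is constant on the connected graph $J(n,t)$. Summing over a line shows that this constant is $0$. The equality $\phi(x+\one)=\phi(x)$ says that $c$ has even weight, so $f$ is induced by $l_c$.

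The set $\cH$ spans the hyperplane of vectors of even weight. Hence $l_c$ and $l_{c'}$ agree on $\cH$ if and only if $c+c'\in\{0,\one\}$, and we obtain $2^{n-2}$ maps. For $n\ge8$ no non-trivial coordinate permutation preserves all pairs $\{x,x+\one\}$ with $x\in\cH$. So there are $2^{n-2}n!$ automorphisms.

\section{Proof of Theorem \ref{th-chow}}
If $t=2$, then $q=2$, and $k=2$ by Bonisoli's theorem. A line is determined by its $3$-element support and $\Lambda_2=J(n,3)$, so the claim follows from Fact \ref{fact-J}. From now on $t>2$.

A monomial map will be called {\it elementary} if it multiplies one coordinate by a scalar different from $0,1$, or replaces two coordinates $(x_i,x_l)$ by $(ax_l,a^{-1}x_i)$ with $a\in\F^*$. Such a map $\rho$ fixes a hyperplane of $V$ pointwise, and $\rho(x)-x$ always has weight at most $2$. Maps of this kind are used in \cite{KP-JG} to prove that the graph of simplex codes is connected.

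For a subspace $X$, let $M_X$ be the group of monomial linear maps fixing $X$ pointwise. It is generated by elementary maps. Indeed, rescale the coordinates so that those which are proportional on $X$ become equal on $X$. Then $M_X$ is the product of the symmetric groups on the classes of equal non-zero coordinates and the monomial group on the coordinates vanishing on $X$.

\subsection{First step}
The next lemma extends an example given in \cite[Section 4]{KP-JG} for simplex codes of dimension two.

\begin{lemma}\label{lem-thin}
Let $2\le j\le k$ and $A\in\cG_{j-1}$. There are distinct $D,D'\in\cG_j$ containing $A$ such that $A+E\ne D+D'$ for every $t$-equidistant code $E$.
\end{lemma}

\begin{proof}
Take $D\in\cG_j$ containing $A$. If $q\ge3$, choose $i$ with $A=\{x\in D:x_i=0\}$. Put $v=e_i$ and let $\rho$ be an elementary map rescaling the $i$-th coordinate. If $q=2$, then a functional on $D$ with kernel $A$ is the sum of two non-zero functionals. So $A=\{x\in D:x_i=x_l\}$ for some $i,l$. Put $v=e_i+e_l$ and let $\rho$ transpose these coordinates.

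Let $D'=\rho(D)$. For $y\in D\setminus A$ the vector $\rho(y)-y$ is a non-zero multiple of $v$, and $v\notin D$. Thus $D'\ne D$ and $v\in D+D'$. The vectors of $v+A$ have weight $1$ or $t+1$ if $q\ge3$, and weight $2$ or $t\pm2$ if $q=2$. So no $t$-equidistant code $E$ meets $v+A$, that is, $v\notin A+E$.
\end{proof}

The {\it star} of $A\in\cG_{k-1}$ is the set of elements of $\cG_k$ containing $A$. It has at least two elements, so it determines $A$. For an edge $DD'$ of $\Lambda_k$, let ${\mathcal K}(D,D')$ consist of $D,D'$ and their common neighbours. This set contains the star of $A=D\cap D'$. Any other element $E$ of it is spanned by $E\cap D$ and $E\cap D'$, and therefore satisfies $A+E=D+D'$.

By Lemma \ref{lem-thin}, every star equals some ${\mathcal K}(D,D')$. In particular, every star is a maximal clique. Conversely, if ${\mathcal K}(D,D')$ is a clique, then it coincides with the star contained in it. So the stars are exactly the sets ${\mathcal K}(D,D')$ which are cliques. Consequently, an automorphism $f=f_k$ of $\Lambda_k$ induces a permutation $f_{k-1}$ of $\cG_{k-1}$, and the pair $f_k,f_{k-1}$ preserves inclusion in both directions.

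\subsection{Second step}
Let $3\le j\le k$, and suppose that permutations $f_j,f_{j-1}$ of $\cG_j,\cG_{j-1}$ preserve inclusion in both directions. We construct $f_{j-2}$.

Let $\Sigma$ be the graph on $\cG_{j-1}$ in which distinct $A,C$ are adjacent if they lie in a common element of $\cG_j$, that is, $A+C\in\cG_j$. The {\it base} of the edge $AC$ is $A\cap C\in\cG_{j-2}$. Say that $B$ is {\it close} to $A$ if $A,B$ are distinct and non-adjacent, and every $D\in\cG_j$ containing $A$ contains a common neighbour of $A$ and $B$. Consider the equivalence relation on edges generated by the pairs $AC,BC$ with $B$ close to $A$. It is preserved by $f_{j-1}$.

\begin{lemma}\label{lem-base}
Two edges of $\Sigma$ are equivalent if and only if they have the same base.
\end{lemma}

\begin{proof}
Let $B$ be close to $A$, and suppose that $A\cap C\ne B\cap C$ for a common neighbour $C$. Then $C\subset A+B$ and $\dim(A\cap B)\ge j-3$. If $\dim(A+B)=j$, then $A+B=A+C\in\cG_j$, although $A,B$ are non-adjacent. So $\dim(A+B)=j+1$ and $\dim(A\cap B)=j-3$. Now every common neighbour $C'$ meets $A$ and $B$ in distinct hyperplanes of $C'$, and hence lies in $A+B$. By closeness, every element of $\cG_j$ containing $A$ lies in $A+B$. For $D,D'$ from Lemma \ref{lem-thin} this gives $D+D'=A+B$, a contradiction. Thus equivalent edges have the same base.

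For the converse, let $\rho$ be an elementary map with fixed hyperplane $H$, and let $A$ be a vertex with $\rho(A)\ne A$. Then $A+\rho(A)$ contains a non-zero vector of weight at most $2$, so $A$ and $\rho(A)$ are non-adjacent. If $D\in\cG_j$ contains $A$, then $C=D\cap H$ satisfies $A+C=D$ and $\rho(A)+C=\rho(D)$. Therefore
\begin{enumerate}
\item[$(*)$] $\rho(A)$ is close to $A$, and they have a common neighbour containing $A\cap H$.
\end{enumerate}

Fix $U\in\cG_{j-2}$ and a vertex $C\supset U$. By MacWilliams's theorem, $M_C$ is transitive on the neighbours $A$ of $C$ with $A\cap C=U$. Since $M_C$ is generated by elementary maps, $(*)$ shows that all edges at $C$ with base $U$ are equivalent.

Similarly, $M_U$ is transitive on the vertices containing $U$. By $(*)$, these vertices induce a connected subgraph of $\Sigma$. The edges of this subgraph are exactly the edges with base $U$, so they are all equivalent.
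\end{proof}

Every $U\in\cG_{j-2}$ is the base of an edge, and the ends of the edges with base $U$ are precisely the vertices containing $U$. By Lemma \ref{lem-base}, we obtain a permutation $f_{j-2}$ of $\cG_{j-2}$ such that the pair $f_{j-1},f_{j-2}$ preserves inclusion in both directions.

Repeating this step, we arrive at $f_2$ and $f_1$, so $f_1$ is an automorphism of $\cH$. If a point $P$ lies in $D\in\cG_k$, then a complete flag from $P$ to $D$ shows that $f_1(P)\subset f(D)$. The codes $D$ and $f(D)$ have the same number of points, so $f$ is induced by $f_1$.

\section{Appendix}
The vertices of the {\it Johnson graph} $J(n,h)$ are the $h$-element subsets of $[n]$, two of them being adjacent when they share $h-1$ elements. This graph is connected. The following is well known; see, for example, \cite{Jones}.

\begin{fact}\label{fact-J}
Every automorphism of $J(n,h)$ is induced by a permutation of $[n]$ or, if $n=2h$, by such a permutation followed by complementation.
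\end{fact}

For $q=2$ the graph $\Gamma$ is isomorphic to the merged Johnson graph $J(n,h)_{\{s\}}$ with $h=\min\{t,n-t\}$, where two subsets $X,Y$ are adjacent if $|X\setminus Y|=s$. We use the following special case of \cite[Theorem 2]{Jones}, which is restated in \cite[Theorem 5.1]{JJ}.

\begin{fact}\label{fact-Jones}
Let $t=2s\ge4$ and $n\ge3s$. Consider the graph on the $t$-element subsets of $[n]$ in which two subsets are adjacent if they share exactly $s$ elements.
\begin{enumerate}[{\rm(1)}]
\item If $n\ne2t-1,2t$, then its automorphisms are induced by permutations of $[n]$.
\item If $n=2t-1$, then its automorphism group is isomorphic to $S_{n+1}$.
\item If $n=2t$, then each automorphism is the composition of one induced by a permutation of $[n]$ and one preserving every pair of complementary subsets.
\end{enumerate}
\end{fact}

\end{document}
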